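\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A Nonperturbative Count of Modulated Amplitude Waves\\ in Bose-Einstein Condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the period-multiplied standing waves of a repulsive quasi-one-dimensional Bose-Einstein condensate in a periodic potential $V$ of arbitrary depth. For every $m$ and every chemical potential, we prove that the number of antiperiodic orbits in $2m\!:\!1$ resonance, counted with multiplicity, is at most the number of sign changes of $V'$ in one cell. In a lattice with one well per cell there are exactly two such orbits above a linear threshold, and neither is ever degenerate. The proof continues the action to complex amplitudes, where its imaginary part is a harmonic function with boundary value $\frac{\pi}{2}V'$.
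\end{abstract}

\medskip
\noindent{\bf A condensate in an optical lattice supports standing waves whose density repeats only once in $m$ cells. Perturbation theory predicts that a weak sinusoidal lattice selects two of them, which appear in a Poincar\'e section as a chain of $2m$ saddles and $2m$ centers. It does not say whether more appear as the lattice deepens. We show that they do not, at any depth or density. This is a case of a general rule: the energy that pins an evenly spaced train of dark solitons to a lattice has no more extrema than the lattice itself.}

\section{Introduction}

In the mean-field regime, an elongated Bose-Einstein condensate (BEC) with repulsive interactions obeys the Gross-Pitaevskii (GP) equation
\begin{equation}
i\psi_t=-\psi_{xx}+V(x)\psi+2|\psi|^2\psi\,. \label{gp}
\end{equation}
Here $\hbar=1$, the atomic mass is $1/2$, and the coupling constant has been set to $2$ by rescaling $\psi$. Throughout, $V$ is real, $C^\infty$, nonconstant, and $L$-periodic, and $\T=\R/L\mathbb{Z}$. The main example is the sinusoidal lattice
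\begin{equation}
V(x)=-\epsilon\cos(\kappa x)\,,\qquad \kappa=2\pi/L\,,\qquad \epsilon>0\,. \label{cos}
\end{equation}

Porter and Cvitanovi\'c \cite{pc} studied the standing waves of (\ref{gp}), (\ref{cos}) as orbits of a forced oscillator. Extending a method of Zounes and Rand \cite{zr}, they described the $2m\!:\!1$ spatial resonances to leading order in $\epsilon$. They found that such a resonance is present when the chemical potential $\mu$ satisfies $\kappa\le 2m\sqrt{\mu}$ and that it contains $2m$ saddles and $2m$ centers. They also estimated the positions of these points and the width of the band. (Their $m'$ and $\delta$ are our $m$ and $\mu$.)

In this paper, we remove the assumptions that the lattice is shallow and sinusoidal. We obtain a sharp bound on the number of resonant waves for every $V$, $m$, and $\mu$, and a complete classification of these waves when $V$ has one well per cell.

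\section{Coherent Structures}

The ansatz $\psi=R(x)e^{-i\mu t}$ with $R$ real gives
\begin{equation}
R''=2R^3+U(x)R\,,\qquad U:=V-\mu\,. \label{ode}
\end{equation}
Fix an integer $m\ge1$ and put $\ell=mL$. A \emph{$2m\!:\!1$ wave} is a real solution of (\ref{ode}) such that
\begin{equation}
R(x+\ell)=-R(x)\,,\qquad R \text{ has exactly one zero in } [0,\ell)\,. \label{wave}
\end{equation}
It is a modulated amplitude wave with one dark soliton in every $m$ cells. Its $2m$ translates by multiples of $L$, which include $-R$, form a periodic orbit of the Poincar\'e map, which we call a \emph{$2m\!:\!1$ orbit}. The orbit is \emph{nondegenerate} if the variational equation
\begin{equation}
\phi''=(6R^2+U)\phi \label{var}
\end{equation}
has no nonzero solution with $\phi(x+\ell)=-\phi(x)$. In Section \ref{action} we identify the orbits with the zeros of a smooth function $E'$ of one variable. The \emph{multiplicity} of an orbit is the order of that zero, and it equals $1$ exactly when the orbit is nondegenerate.

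Let $\nu(s)$ be the lowest Dirichlet eigenvalue of $-\partial_x^2+V$ on $(s,s+\ell)$, and set
\[
\mu_-=\min\nu\,,\qquad \mu_+=\max\nu\,,\qquad I=\{s\in\T:\nu(s)<\mu\}\,.
\]
Floquet theory \cite{eastham} identifies these thresholds. For $m\ge2$, both equal the energy of the lowest Bloch band at quasimomentum $\pi/\ell$. For $m=1$, they are the edges of the first gap. As $V\to0$ they tend to the value $(\kappa/2m)^2$ found in \cite{pc}.

Finally, let $N$ be the number of sign changes of $V'$ on $\T$, that is, the largest number of points around $\T$ at which $V'$ is alternately positive and negative. We assume that $N$ is finite. A \emph{single-well} lattice is one with $N=2$.

\begin{theorem}\label{main}
Let $n$ be the number of $2m\!:\!1$ orbits, counted with multiplicity.
\begin{enumerate}
\item[(a)] If $\mu\le\mu_-$, then $n=0$.
\item[(b)] If $\mu_-<\mu\le\mu_+$, then $1\le n\le N-1$.
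\item[(c)] If $\mu>\mu_+$, then there are at least two distinct orbits, and $n\le N$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{single}
A single-well lattice has exactly one $2m\!:\!1$ orbit in case (b) and exactly two in case (c). All are nondegenerate, and one of the two in case (c) is hyperbolic. If $V$ is also even, the nodes of that orbit lie at the centers of wells. The nodes of the other orbit, and of the orbit in case (b), lie at the centers of barriers.
\end{theorem}

The existence statements are elementary. What is new is the upper bound and the nondegeneracy that it implies. Neither requires symmetry or a small parameter.

Earlier counts are perturbative or numerical. Subharmonic Melnikov theory \cite{gh} justifies the picture of \cite{pc} for $\epsilon$ below a threshold that depends on the other parameters. Extensions to superlattices \cite{pk} and to waves with nontrivial phase \cite{lq} are also perturbative. Machholm \emph{et al.}\ \cite{mnps} computed two soliton trains for $m=2$, one centered on wells and one on barriers. For isolated solitons, the pinning positions have been found asymptotically near band edges \cite{psk}, in weak potentials \cite{pkdark}, and in the discrete model \cite{lkp}. Beyond such regimes, the coding method of Alfimov and Avramenko \cite{aa} rests on hypotheses that are checked numerically, and the gluing theory of Bengel and de Rijk \cite{br} takes nondegenerate solutions as its input. We know of no earlier upper bound that holds for all depths and all resonance orders.

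Several of our tools are borrowed. The transport equation (\ref{hj}) below is the analog of one used by Sauzin \cite{sauzin} for the splitting of separatrices, a subject in which the role of complex singularities is well known \cite{fs}. We complete a square in the manner of Bogomolny \cite{bog}. Bounding the critical points of a planar elliptic solution by the oscillation of its boundary data is classical; see Alessandrini \cite{ales}. The step that joins these tools is the construction of a global family of complex solutions with positive real part.

\section{BECs in a Shallow Lattice}\label{shallow}

The perturbative answer suggests where to look. When $V=0$ and $\mu>(\pi/\ell)^2$, the waves (\ref{wave}) form the resonant torus
\[
R_0(x-s)=k\beta\,\mathrm{sn}(\beta(x-s),k)\,,\qquad \beta=2K/\ell\,,\qquad \mu=\beta^2(1+k^2)\,,
\]
where $K$ and $K'$ denote the complete elliptic integrals of the first kind for the moduli $k$ and $\sqrt{1-k^2}$. The nearest poles of $R_0$ lie at distance $y=K'/\beta$ from the real axis. By the Fourier series of $\mathrm{sn}^2$, the first-order energy shift due to the lattice (\ref{cos}) is
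\begin{equation}
E_1(s)=\frac12\int_0^\ell V(x)R_0(x-s)^2\,dx=\frac{\pi\kappa\epsilon}{2\sinh(\kappa y)}\cos(\kappa s)\,. \label{mel}
\end{equation}
Its two critical points on $\T$ give the two orbits of \cite{pc}.

The amplitude of $E_1$ is exponentially small when $\kappa y$ is large, so it is hard to show by real estimates that higher orders create no further critical points. At the height of the poles, however, the small factor cancels:
\begin{equation}
\Im E_1(s-iy)=\frac{\pi}{2}V'(s)\,. \label{hint}
\end{equation}
We will show that (\ref{hint}) has an exact counterpart, with no higher-order corrections.

\section{BECs in a Lattice of Arbitrary Depth}

\subsection{Complex Amplitudes}

We keep $x$ real and consider complex solutions $u=a+ib$ of $u''=2u^3+Uu$. The nonlinearity here is $u^3$ rather than $|u|^2u$, so these are auxiliary functions and not condensate states. For real $s$ and $T$, we call such a solution on $[s,s+\ell]$ \emph{admissible} if
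\begin{equation}
u(s)=iT\,,\qquad u(s+\ell)=-iT\,,\qquad a>0\ \text{ on }(s,s+\ell)\,. \label{adm}
\end{equation}
Let $\Omega\subset\T\times\R$ be the set of $(s,T)$ for which an admissible solution exists.

The real and imaginary parts of $u$ satisfy linear equations,
\begin{equation}
a''=Qa\,,\qquad b''=(Q+4|u|^2)\,b\,,\qquad Q:=U+2a^2-6b^2\,. \label{ab}
\end{equation}
In particular, the real part of an admissible solution has no double zero, so
\begin{equation}
a'(s)>0>a'(s+\ell)\,. \label{slopes}
\end{equation}
Its positivity also gives
\begin{equation}
\int_s^{s+\ell}\left(|\phi'|^2+Q|\phi|^2\right)dx\ge0\qquad\text{for all complex }\phi\in H^1_0(s,s+\ell)\,. \label{pos}
\end{equation}
Indeed, for compactly supported $\phi$ the integral equals $\int a^2|(\phi/a)'|^2dx$, and such $\phi$ are dense.

\begin{lemma}\label{family}
Each $(s,T)\in\Omega$ has exactly one admissible solution, and $\Omega$ is open. Locally, the admissible solutions are the members with $\zeta=iT$ of a family of solutions with $u(s)=\zeta=-u(s+\ell)$ that is smooth in $(s,\zeta)$ and holomorphic in $\zeta$. Moreover, $(s,0)\in\Omega$ if and only if $s\in I$, and the solution is then real.
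\end{lemma}

\begin{proof}
The difference $w\in H_0^1$ of two admissible solutions satisfies $w''=Zw$, where $Z=U+2(u_1^2+u_1u_2+u_2^2)$. One has
\[
\Re Z=\tfrac12(Q_1+Q_2)+(a_1+a_2)^2+(b_1-b_2)^2\,.
\]
Taking the real part of $\int(|w'|^2+Z|w|^2)=0$ and using (\ref{pos}) for $Q_1$ and $Q_2$ gives $w=0$.

Similarly, $\Re(6u^2+U)=Q+4a^2$, so
\begin{equation}
\Re\int\left(|\phi'|^2+(6u^2+U)|\phi|^2\right)\ge4\int a^2|\phi|^2\,,\qquad\phi\in H^1_0\,. \label{coer}
\end{equation}
The linearized Dirichlet problem therefore has only the zero solution. Equivalently, the derivative of $u(s+\ell)$ with respect to the initial slope $u'(s)$ is nonzero. The implicit function theorem yields the local family. For imaginary $\zeta$, its real part vanishes at the endpoints and stays positive between them by (\ref{slopes}). Hence $\Omega$ is open.

If $T=0$, then $\bar u$ is also admissible, so $u$ is real. The identity $\int(u'^2+Uu^2)=-2\int u^4<0$ then shows that $s\in I$. Conversely, if $s\in I$, the coercive functional $\int(u'^2+u^4+Uu^2)$ has a negative minimum over real $u\in H_0^1$. The absolute value of a minimizer is again a minimizer. It is a nonzero, nonnegative solution, and so it is admissible.
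\end{proof}

For $s\in I$, we denote the real admissible solution by $R_s$. Its uniqueness is classical \cite{bo}.

\subsection{The Action}\label{action}

On the families of Lemma \ref{family}, define
\[
A=\int_s^{s+\ell}\mathcal{L}\,dx\,,\qquad\mathcal{L}=\tfrac12\left(u'^2+u^4+Uu^2\right),
\]
and put $p_0=u'(s)$, $p_1=-u'(s+\ell)$, and $P=(p_0+p_1)/2$. Because $u$ solves the Euler-Lagrange equation, the derivatives of $A$ are boundary terms:
\[
A_\zeta=\big[u'\partial_\zeta u\big]_s^{s+\ell}=p_1-p_0\,,\qquad
A_s=\big[\mathcal{L}-u'^2\big]_s^{s+\ell}=\tfrac12(p_0^2-p_1^2)\,.
\]
In the second formula we used that $\partial_su=-u'$ at both ends and that $U$ and $u^2$ take the same values at the two ends. Thus
\begin{equation}
A_s=-PA_\zeta\,,\qquad\text{and hence}\qquad A_s=iPA_T\quad\text{on }\Omega\,. \label{hj}
\end{equation}

By (\ref{slopes}), $\Re P>0$ on $\Omega$, so the second equation in (\ref{hj}) is elliptic. With $\omega=s-iT$, it is the Beltrami equation
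\[
A_{\bar\omega}=\frac{P-1}{P+1}\,A_\omega\,,\qquad\left|\frac{P-1}{P+1}\right|<1\,.
\]
By the theorem on isothermal coordinates \cite{chern}, a Beltrami equation with a smooth coefficient of modulus less than $1$ has, near each point, a solution that is a smooth diffeomorphism. Every other solution is locally a holomorphic function of that one. These coordinates make each component of $\Omega$ a Riemann surface on which $A$ is holomorphic and
\[
F(s,T):=\Im A
\]
is harmonic.

At $T=0$, the action is the pinning energy
\[
E(s):=A\big|_{T=0}=-\tfrac12\int R_s^4\,dx<0\,,\qquad s\in I\,.
\]
There $P>0$, and the formulas above give
\begin{equation}
E'=P\,(p_0-p_1)\,,\qquad F(s,0)=0\,,\qquad F_T(s,0)=-E'(s)/P\,. \label{axis}
\end{equation}
The antiperiodic extension of $R_s$ solves (\ref{ode}) exactly when $p_0=p_1$. Conversely, every $2m\!:\!1$ wave has a zero $s$ with positive slope, and it equals $R_s$ on $[s,s+\ell]$. Hence \emph{the $2m\!:\!1$ orbits correspond one-to-one to the zeros of $E'$ in $I$.}

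At such a zero, let $M=(M_{ij})$ be the matrix that takes $(\phi,\phi')$ from $s$ to $s+\ell$ under (\ref{var}). By (\ref{coer}), the solution with $\phi(s)=0$ and $\phi'(s)=1$ has no zero in $(s,s+\ell]$, so $M_{12}>0$. The solution $\phi_*=\partial_\zeta u$ has end values $1$ and $-1$. Since $\det M=1$, its end slopes are $-(1+M_{11})/M_{12}$ and $-(1+M_{22})/M_{12}$. Differentiating $A_s=-PA_\zeta$ at a point where $A_\zeta=0$ gives $A_{ss}=-PA_{s\zeta}=P^2A_{\zeta\zeta}$. Therefore
\begin{equation}
\frac{E''(s)}{P^2}=-\phi_*'(s)-\phi_*'(s+\ell)=\frac{2+\tr M}{M_{12}}\,. \label{trace}
\end{equation}
In particular, the orbit is nondegenerate exactly when $E''(s)\ne0$.

\subsection{Uniform Bounds}

From now on, $C$ denotes constants that may depend on $V$, $\mu$, and $m$ but not on $(s,T)\in\Omega$. We write $\xi=x-s$, regard $u$ as a function of $\xi\in[0,\ell]$, and introduce
\[
q=u'+u^2+\tfrac12U\,,\qquad u_0(\xi)=\frac{iT}{1+iT\xi}=\frac{T^2\xi+iT}{1+T^2\xi^2}\,.
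\]
The function $\overline{u(\ell-\xi)}$ is admissible, with the same $T$, for the reflected potential $V(s-\xi)$. Every estimate on the left half of the interval therefore has a mirror image on the right half.

\begin{lemma}\label{bounds}
For each compact interval $J\subset(0,\ell)$, admissible solutions satisfy $|u|+|u'|\le C_J$ on $J$, uniformly in $(s,T)$. For $0\le\xi\le\ell/2$,
\begin{equation}
|q|\le C\,,\qquad|u-u_0|\le C\xi\,. \label{layer}
\end{equation}
\end{lemma}

\begin{proof}
Let $\eta=\chi^2$, where $\chi\in C_c^\infty(0,\ell)$ is real and equals $1$ on $J$. For real $f$,
\[
\int\big((f\eta)'\big)^2=\int f^2\eta'^2-\int ff''\eta^2\,.
\]
We apply this with $f=b$ and use (\ref{ab}) and (\ref{pos}) with $\phi=b\eta$. We then apply it with $f=a$ and use only that the left side is nonnegative. The results are
\[
4\int b^2|u|^2\eta^2\le\int b^2\eta'^2\,,\qquad
2\int a^4\eta^2\le\int a^2\eta'^2+\int(6b^2-U)a^2\eta^2\,.
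\]
The first inequality controls the term $a^2b^2$ in the second. Since $|u|^4\le a^4+2b^2|u|^2$ and $\eta'^2+\eta^2\le C_J\eta$,
\[
\int|u|^4\eta^2\le C_J\int|u|^2\eta\le C_J\Big(\ell\int|u|^4\eta^2\Big)^{1/2}.
\]
Thus $u$ is bounded in $L^4(J)$. The differential equation then bounds $u''$ in $L^1(J)$, and so $u$ is bounded in $C^1(J)$.

In particular, $q$ is bounded at $\xi=\ell/2$. It satisfies
\[
q'=2uq+\tfrac12V'\,.
\]
Because $\Re u\ge0$, the integrating factor has modulus at most $1$ when we integrate toward smaller $\xi$. Hence $|q(\xi)|\le|q(\ell/2)|+\frac12\int|V'|\le C$. Finally, $u_0'=-u_0^2$, so $w=u-u_0$ satisfies
\[
w'=-(u+u_0)w+q-\tfrac12U\,,\qquad w(0)=0\,.
\]
Since $\Re(u+u_0)\ge0$, integrating toward larger $\xi$ gives $|w|\le C\xi$.
\end{proof}

\subsection{The Large-Amplitude Limit}

We can now prove the exact version of (\ref{hint}).

\begin{lemma}\label{limit}
As $T\to+\infty$ with $(s,T)\in\Omega$, we have $F(s,T)-\frac{\pi}{2}V'(s)\to0$ uniformly in $s$.
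\end{lemma}

\begin{proof}
All limits below are uniform in $s$. We first show that $u$ becomes real away from the endpoints. By (\ref{ab}), the ratio $h=b/a$ satisfies
\[
(a^2h')'=4a^2|u|^2h\,.
\]
On any compact subinterval of $(0,\ell)$, the maximum of $|h|$ is therefore attained at an endpoint. At $\xi_1=T^{-1/3}$, estimate (\ref{layer}) gives $a\ge1/(2\xi_1)-C\xi_1$ and $|b|\le C\xi_1$ for large $T$. The same bounds hold at $\ell-\xi_1$. Hence $|h|\le CT^{-2/3}$ on $[\xi_1,\ell-\xi_1]$. On each compact $J\subset(0,\ell)$, Lemma \ref{bounds} now gives $b\to0$. Then $b''\to0$ by (\ref{ab}), so $b'\to0$ and $\Im q=b'+2ab\to0$ on $J$.

With $G=u^3/3+Uu/2$, completing the square gives
\[
\mathcal{L}=\tfrac12q^2-G'+\tfrac12V'u-\tfrac18U^2\,.
\]
We integrate the imaginary part over $[0,\ell/2]$. The term $q^2$ contributes $o(1)$ by dominated convergence, and $\Im G(\ell/2)\to0$. The function $\Im(u-u_0)$ is bounded and tends to zero on compact subsets of $(0,\ell/2]$, so $u$ may be replaced by $u_0$ in the third term. Moreover,
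\[
\int_0^{\ell/2}V'(s+\xi)\,\frac{T\,d\xi}{1+T^2\xi^2}\longrightarrow\frac{\pi}{2}V'(s)\,.
\]
It follows that
\begin{equation}
\Im\int_0^{\ell/2}\mathcal{L}\,d\xi=-\frac{T^3}{3}+\frac{TU(s)}{2}+\frac{\pi}{4}V'(s)+o(1)\,. \label{half}
\end{equation}
Now apply (\ref{half}) to $\overline{u(\ell-\xi)}$. Reflection changes the sign of $V'(s)$, and conjugation changes the sign of the whole expression. Thus
\[
\Im\int_{\ell/2}^{\ell}\mathcal{L}\,d\xi=\frac{T^3}{3}-\frac{TU(s)}{2}+\frac{\pi}{4}V'(s)+o(1)\,.
\]
Adding the two halves proves the lemma.
\end{proof}

\section{Subharmonic Resonances}

If $\mu\le\mu_-$, then $I$ is empty, which proves Theorem \ref{main}(a). We assume from now on that $I$ is nonempty. We will compare the two boundary circles of the compact cylinder
\[
\mathcal{C}=\T\times[0,\infty]\,.
\]
By (\ref{axis}), the resonant orbits are critical points of $F$ on the bottom circle. By Lemma \ref{limit}, $F$ reproduces $V'$ on the top circle.

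\subsection{Global Continuation}

\begin{lemma}\label{global}
For some $T_0$, the set $\Omega$ contains both $I\times\R$ and $\T\times(T_0,\infty)$. If we put $F=0$ at finite points outside $\Omega$ and $F(s,\infty)=\frac\pi2V'(s)$, then $F$ is continuous on $\mathcal{C}$ and vanishes on the bottom circle. Also, $E(s)\to0$ as $s$ approaches the boundary of $I$.
\end{lemma}

\begin{proof}
Let points of $\Omega$ converge to a finite point $(s,T)\notin\Omega$. By (\ref{layer}) and its mirror image, the corresponding solutions are uniformly bounded. The equation then bounds them in $C^2[0,\ell]$, so a subsequence converges in $C^1$ to a solution with $a\ge0$. By (\ref{ab}), either $a>0$ in the interior or $a\equiv0$. The first alternative would put $(s,T)$ in $\Omega$. Hence the limit is purely imaginary, and its action is real.

This shows that $F\to0$ at $(s,T)$. If the approaching points have $T=0$, the limit is real as well as imaginary, so it vanishes and $E\to0$.

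Passing to the limit in (\ref{pos}) gives $\int\big(|\phi'|^2+(U-6b^2)|\phi|^2\big)\ge0$ on $H_0^1$, which forces $\nu(s)\ge\mu$. Thus, for $s\in I$, the line $\{s\}\times\R$ contains no boundary point of $\Omega$. It meets $\Omega$ at $T=0$, so it lies in $\Omega$.

For a small fixed $\xi_0$ and $T\ge T_0:=1/\xi_0$, estimate (\ref{layer}) gives $a(\xi_0)\ge1/(2\xi_0)-C\xi_0>0$. This excludes purely imaginary limits, so $\T\times(T_0,\infty)$ contains no boundary point of $\Omega$ either. It is connected and meets $I\times\R$, so it lies in $\Omega$. Continuity on the top circle is now Lemma \ref{limit}.
\end{proof}

The extended function obeys the following \emph{maximum principle}. If $D\subset\T\times(0,\infty)$ is open and $F\le0$ on its boundary in $\mathcal{C}$, then $F\le0$ in $D$. The same holds for $-F$. Otherwise, the points where $F$ attains its positive maximum over $\overline D$ would form a nonempty compact subset of $D\cap\Omega$. That subset would also be open, because $F$ is harmonic on $\Omega$. This is impossible in the connected, noncompact cylinder $\T\times(0,\infty)$.

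\subsection{Sign Changes}

A \emph{spoke} is a simple arc that starts on the bottom circle and otherwise lies in $\T\times(0,\infty)$, with $F\ne0$ except at its starting point. Its sign is the sign of $F$ along it. Spokes that are disjoint except possibly at their starting points have a natural cyclic order.

\begin{lemma}\label{spokes}
If $k$ such spokes have cyclically alternating signs, then $k\le N$.
\end{lemma}

\begin{proof}
Let $D_j$ be the component of $\{F\neq0\}\subset\mathcal{C}$ that the $j$th spoke enters. It is relatively open and hence path connected. It meets the top circle, since otherwise the maximum principle would give $F=0$ on it.

Suppose that $D_i=D_j$ with $i\ne j$. Then a simple curve leaves the bottom circle along spoke $i$, runs through $D_i$ below the top circle, and returns along spoke $j$. By the Jordan curve theorem, it separates the top circle from the initial pieces of the spokes in one of the two cyclic intervals between $i$ and $j$. Each of these intervals contains a spoke of the opposite sign. The component of that spoke cannot cross the curve and so cannot reach the top circle, a contradiction.

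The $D_j$ are thus distinct. An initial piece of each spoke extends within its own component to an arc ending on the top circle. These arcs do not cross, so their endpoints have the same cyclic order as the spokes. At these $k$ points, $V'$ alternates in sign.
\end{proof}

\subsection{The Number of Resonant Orbits}

By Lemma \ref{global}, one component of $\Omega$ contains both $I\times\R$ and $\T\times(T_0,\infty)$. The function $A$ is not constant on it, because $F$ vanishes at $T=0$ and tends to $\frac\pi2V'\not\equiv0$. Near any point $(s_0,0)$ with $s_0\in I$, there is therefore a holomorphic coordinate $z$, vanishing at that point, such that
\[
A-E(s_0)=z^{r+1}\,,\qquad F=\Im z^{r+1}\,,
\]
for some integer $r\ge0$. Since $z$ is a smooth local diffeomorphism, $E'$ vanishes at $s_0$ to order exactly $r$. So the zeros of $E'$ are isolated in $I$ and have finite multiplicity.

Near $(s_0,0)$, the zero set of $F$ consists of $r+1$ smooth curves that cross transversally, and the line $T=0$ is one of them. Consequently, \emph{a zero of multiplicity $r$ is the vertex of $r+1$ sectors in $T>0$ on which $F$ alternates in sign.} By (\ref{axis}), the leftmost and rightmost sectors have the signs of $-E'$ just to the left and just to the right of $s_0$, respectively.

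\begin{proof}[Proof of Theorem \ref{main}(c)]
Here $I=\T$, so $E'$ has finitely many zeros. They include a maximum and a minimum of $E$. At each zero, choose a short spoke in every sector except the rightmost one. The omitted sector has the same sign as the leftmost sector at the next zero. We obtain $n$ spokes with cyclically alternating signs, and Lemma \ref{spokes} gives $n\le N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here the components of $I$ are open arcs. On each of them, $E$ is negative and tends to zero at both ends. Hence $E$ has an interior minimum, and $n\ge1$. Also, $E'$ takes negative values arbitrarily near the left end and positive values arbitrarily near the right end.

Take any nonempty finite set of zeros of $E'$. In each component that meets this set, enclose the chosen zeros in a compact arc with $E'<0$ at its left end and $E'>0$ at its right end. Let $n_i$ be the total multiplicity in the $i$th arc. Choose spokes as before, but keep the rightmost sector of the last zero in each arc. The $i$th arc contributes $n_i+1$ alternating spokes, of which the first is positive and the last is negative. The whole collection alternates cyclically, so $\sum_i(n_i+1)\le N$. As the finite set was arbitrary, $n\le N-1$.
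\end{proof}

\section{Single-Well Lattices and Superlattices}

\subsection{Saddles and Centers}

\begin{proof}[Proof of Theorem \ref{single}]
For $N=2$, Theorem \ref{main} shows that $E$ has just one critical point in case (b), a nondegenerate minimum. In case (c), it has just two, a nondegenerate minimum and a nondegenerate maximum. At the maximum, (\ref{trace}) gives $\tr M<-2$. The monodromy matrix over the full period $2\ell$ is $M^2$, so this orbit is hyperbolic.

Now let $V$ be even. If $V'$ took both signs on $(0,L/2)$, we would have $N\ge4$. After a shift by $L/2$ if necessary, $V'\ge0$ there, so $0$ is the center of a well and $L/2$ is the center of a barrier. If $u(x)$ is admissible for $(s,T)$, then $\overline{u(-x)}$ is admissible for $(-s-\ell,T)$. Hence $E$ is even and $F$ is odd in $s$. In particular, $F=0$ on the lines $s=0$ and $s=L/2$. The maximum principle gives $F\ge0$ between these lines, and (\ref{axis}) gives $E'\le0$ on $I\cap(0,L/2)$.

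In case (c), the two critical points are $0$ and $L/2$ by symmetry, and the maximum is at $0$. In case (b), the only critical point is fixed by $s\mapsto-s$, so it is $0$ or $L/2$. Being a nondegenerate minimum, it cannot be $0$.
\end{proof}

By the implicit function theorem, the two orbits depend smoothly on $\mu$ and on the depth throughout the region $\mu>\mu_+$. Within the class (\ref{wave}), there are no folds, no secondary bifurcations, and no disconnected branches.

At the minimum of $E$, (\ref{trace}) gives $\tr M>-2$. If the depth tends to zero with $m$ and $\mu>(\pi/\ell)^2$ fixed, then $\tr M\to-2$, because $R_0'$ is an antiperiodic solution of (\ref{var}) when $V=0$. This orbit is therefore elliptic in a shallow lattice, and we recover the $2m$ saddles and $2m$ centers of \cite{pc}. We do not claim that it stays elliptic at all depths.

In an even single-well lattice, the uniqueness of $R_s$ makes both waves even about the midpoint between consecutive nodes. Take the Poincar\'e section at the wells. The saddle orbit then has points on the axis $R=0$ for every $m$. When $m$ is even, it also has points on the axis $R'=0$, and when $m$ is odd, the barrier orbit does. This accounts for the dependence on the parity of $m$ noted in \cite{pc}.

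\subsection{Fixed Atom Number}

In an even single-well lattice, there are also \emph{exactly two $2m\!:\!1$ orbits for each positive value of} $\mathcal{N}=\int_0^\ell R^2dx$, each with its own chemical potential.

To see this, note that by Theorem \ref{single} all orbits lie on the two branches $R_s$ with $s\in\{0,L/2\}$ and $\mu>\nu(s)$. Let $H$ be the Dirichlet operator $-\partial_x^2+6R_s^2+U$, which is positive by (\ref{coer}). On either branch,
\[
d\mathcal{N}/d\mu=2\langle R_s,H^{-1}R_s\rangle>0\,.
\]
From $2\mathcal{N}^2/\ell\le2\int R_s^4\le(\mu-\nu(s))\mathcal{N}$, we get $\mathcal{N}\to0$ at the threshold. For large $\mu$, testing the functional in the proof of Lemma \ref{family} with a fixed small function times $\sqrt\mu$ gives $\int R_s^4=-2E\ge c\mu^2$ with $c>0$. Evaluating (\ref{ode}) at the maximum of $R_s$ gives $2R_s^2\le\mu-\min V$. Hence $\mathcal{N}\to\infty$, and each branch takes every positive value once.

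For $m=2$, the two soliton trains computed in \cite{mnps} are thus the only ones of their kind, at any depth and density.

\subsection{Temporal Stability}

Spatial ellipticity does not imply stability in time. In a single-well lattice with $m\ge2$, \emph{the wave at the minimum of $E$ has exactly one exponentially growing antiperiodic mode}, at every depth.

Writing $\psi=(R+v+iw)e^{-i\mu t}$ and linearizing (\ref{gp}) gives
\[
v_t=L_-w\,,\qquad w_t=-L_+v\,,\qquad L_-=-\partial_x^2+U+2R^2\,,\qquad L_+=L_-+4R^2\,.
\]
Every antiperiodic $H^1$ function is a multiple of $\phi_*$ plus an element of $H^1_0(s,s+\ell)$, and these two parts are orthogonal for the quadratic form of $L_+$. That form is positive on $H_0^1$ by (\ref{coer}). On $\phi_*$, it equals $[\phi_*\phi_*']_s^{s+\ell}=E''/P^2>0$ by (\ref{trace}). Hence $L_+>0$.

By (\ref{pos}), $L_-$ is nonnegative on a subspace of codimension one. On the translate $\tilde R=R(\cdot+L)$, however,
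\[
\langle L_-\tilde R,\tilde R\rangle=2\int(R^2-\tilde R^2)\tilde R^2=-\int(R^2-\tilde R^2)^2<0\,,
\]
since $R$ and $\tilde R$ have different zeros when $m\ge2$. So $L_-$ has exactly one negative eigenvalue. Modes proportional to $e^{\lambda t}$ solve $L_-w=-\lambda^2L_+^{-1}w$. As in the standard instability criterion \cite{grillakis}, the positivity of $L_+^{-1}$ makes $\lambda^2$ real, and the min-max principle gives exactly one positive value of $\lambda^2$.

\subsection{Superlattices}

If $V$ is a trigonometric polynomial of degree $j$ in $\kappa x$, then $N\le2j$, so each resonance contains at most $2j$ orbits of type (\ref{wave}). For $V=V_1\cos(\kappa x)+V_2\cos(j\kappa x)$, the inequality $|\sin j\theta|\le j|\sin\theta|$ shows that Theorem \ref{single} applies whenever $|V_1|>j^2|V_2|$.

The bound in Theorem \ref{main}(c) is attained for every even $N=2j$. Indeed, Theorem \ref{single}, applied with cell length $L/j$, shows that for $V=\cos(j\kappa x)$ and $\mu>\mu_+$ the function $E$ has $2j$ nondegenerate critical points on $\T$. They persist when we add a small multiple of $\cos(\kappa x)$, which makes $L$ the least period and leaves $N$ unchanged.

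\section{Conclusions}

We proved that a repulsive BEC has no more $2m\!:\!1$ orbits than its lattice has extrema per cell. For a sinusoidal lattice, the two orbits found perturbatively in \cite{pc} are the only ones, for every $m$, every depth, and every chemical potential above $\mu_+$. Their nodes lie exactly at wells and at barriers, both are nondegenerate, and the first is always a saddle. The proof rests on two exact facts: the complex action satisfies an elliptic equation, and its imaginary part tends to $\frac\pi2V'$ at large amplitude.

Our count concerns the antiperiodic waves (\ref{wave}). It does not cover other solutions of period $2mL$, such as unevenly spaced soliton trains, and it gives no formula for the widths of the bands. The proof also uses the repulsive sign of the nonlinearity, through (\ref{coer}). Whether similar bounds hold for waves that carry current, or for suitable classes of waves in attractive condensates, remains open.

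\end{document}
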